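# Exact Stability Threshold and Accident-Free Motion in the Generalized Force Model of Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Car-following laws that respond differently to closing and opening gaps have a kink at every uniform flow and cannot be linearized. We determine their exact string stability threshold: only the smaller of the two sensitivities counts. If the sensitivities lie on opposite sides of the threshold, the amplification of small disturbances grows at least linearly with the platoon length. With its published parameters, the generalized force model is proved to be accident-free for every forward motion of the leader. It is nevertheless string unstable at all speeds below 15.26 m/s, with exactly linear growth. One additional term, containing no new parameter, removes the instability.

## I. Introduction

Since the optimal velocity model [2], continuous car-following models have been refined mainly through their dependence on the relative speed [1,3–5]. Two properties decide whether such a model can be used for long platoons. It should not produce accidents, and one should know when it amplifies disturbances from vehicle to vehicle (string instability).

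Helbing and Tilch [1] introduced the generalized force model (GFM), whose braking force acts only while the gap is closing. They calibrated it to city traffic and showed by simulation that it stops safely behind a standing car. Their paper leaves open whether other maneuvers or longer platoons produce accidents. It also gives no stability criterion, and the standard one does not apply, because the force is not differentiable at zero relative speed.

We answer both questions analytically. Theorem 1 replaces the simulated safety test by a proof for all leader motions and platoon lengths. Theorem 2 gives the string stability threshold for a general class of asymmetric models. Theorems 3 and 4 show that, between the stable and the unstable linear behavior, these models have a regime of linear growth. The calibrated GFM lies in this regime over 90% of its speed range.

## II. Discussion of previous models

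Vehicle $n\ge1$ has speed $v_n$ and net gap $s_n$, and vehicle $0$ is a leader with prescribed continuous speed. We consider

$$\dot s_n=u_n:=v_{n-1}-v_n,\qquad \dot v_n=f(s_n,v_n,u_n),\tag{1}$$

and write $u_\pm=\max(\pm u,0)$.

For smooth laws, including the full velocity difference model [3] and the intelligent driver model [4], one linearizes around a uniform flow $(s_*,v_*)$. With $k=\partial_sf$, $\gamma=-\partial_vf$ and $\lambda=\partial_uf$, no frequency is amplified if and only if [6]

$$\lambda\ge\lambda_c:=\frac k\gamma-\frac\gamma2 .\tag{2}$$

Otherwise the amplification is exponential in $n$. Solitons and kinks of smooth models have been derived by expansions near this threshold [14].

The GFM with desired speed $v_d$ reads

$$f=\frac{v_d(1-e^{-y/R})-v}{\tau}-\frac{u_-}{\tau'}\,e^{-y/R'},\qquad y=s-d-Tv.\tag{3}$$

Its calibrated parameters [1] are $v_d=16.98$ m/s, $\tau=2.45$ s, $d=1.38$ m, $T=0.74$ s, $\tau'=0.77$ s, $R=5.59$ m and $R'=98.78$ m.

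The braking term is of first order in $u$, however small the disturbance, so it can be neither linearized nor neglected. The same difficulty arises in the asymmetric full velocity difference model [5]. Harmonic balance, applied recently to the GFM by Jiang and Ahn [7], replaces the one-sided term by a two-sided term of half the strength. We know of no exact criterion for such models.

Rigorous safety results exist for linear laws [8,9], for the Bando follow-the-leader model [13], and for specially designed laws [9–12], some of which also respect acceleration limits. Closest to our Theorem 1 is the result of Theodosis, Samii and Bekiaris-Liberis [9], who find invariant sets $s\ge d+\mathrm{const}\cdot v$ for linear laws. In that setting their safety condition implies string stability. We will see that this implication fails for the GFM.

## III. The generalized force model in long platoons

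### A. Absence of accidents

The equilibrium gap of (3) and the braking sensitivity at this gap are

$$s_e(v)=d+Tv-R\ln(1-v/v_d),\qquad \Lambda(v)=\frac{(1-v/v_d)^{R/R'}}{\tau'} .$$

**Theorem 1.** *Consider one GFM vehicle and its predecessor.*

*(a) Assume $R'\ge R+Tv_d$. The following holds if and only if $\tau'\le T+R/v_d$: for every $m\in[0,v_d)$, the set*
$$\Omega_m=\{m\le v<v_d,\ s\ge s_e(v)\}$$
*is invariant under all predecessor speeds $\ge m$.*

*(b) If $T\le T_1\le T+R/v_d$ and $T_1\ge\tau'e^{(T_1-T)v_d/R'}$, then $\{0\le v\le v_d,\ s\ge d+T_1v\}$ is invariant under all nonnegative predecessor speeds.*

*Proof.* The sets are closed and convex. By Nagumo's theorem [15], such a set is invariant under a locally Lipschitz vector field exactly when the field points outward at no boundary point. Note that $f(s,v,0)$ has the sign of $s-s_e(v)$ for $v<v_d$.

(a) On the face $v=m$ we have $u\ge0$, so $\dot v\ge0$. On the face $s=s_e(v)$,

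$$\frac{d}{dt}\,[s-s_e(v)]=u_++[s_e'(v)\Lambda(v)-1]\,u_- .$$

Invariance is therefore equivalent to $s_e'\Lambda\ge1$. With $x=1-v/v_d$ and $p=R/R'$,

$$\tau's_e'\Lambda=Tx^p+(R/v_d)\,x^{p-1}.$$

The assumption on $R'$ says $pT\le(1-p)R/v_d$, so this expression decreases on $0<x\le1$. Its minimum is $T+R/v_d$.

(b) The field does not point outward at $v=0$ or $v=v_d$. On the face $s=d+T_1v$ we have $f(s,v,0)\le0$, because $s_e(v)\ge d+(T+R/v_d)v$. There also $e^{-y/R'}/\tau'\ge1/T_1$. Hence $u-T_1f\ge u+u_-\ge0$. ∎

By induction, the theorem applies to platoons of any length, also with different parameters for each vehicle. Solutions exist for all times, speeds remain nonnegative, and gaps remain at least $d$.

### B. The stability threshold

We now consider identical vehicles with a general law $f$. Near a uniform flow $(s_*,v_*,0)$, let $f$ be continuous, nondecreasing in $u$, and $C^2$ on each of the closed half-spaces $u\ge0$ and $u\le0$. Assume $k,\gamma>0$. Let $\lambda_+$ and $\lambda_-$ be the one-sided derivatives in $u$ for opening and closing gaps, and put

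$$\theta_0=\gamma/k,\qquad g(u)=\lambda_+u_+-\lambda_-u_- .$$

Write $\sigma_n=s_n-s_*$ and $w_n=v_n-v_*$. All followers start in equilibrium at $t=0$. Up to quadratic terms, (1) becomes

$$\dot\sigma_n=u_n,\qquad \dot w_n=F_n-\gamma w_n,\qquad F_n=k\sigma_n+g(u_n).\tag{4}$$

This system is invariant under positive rescaling, but it is not linear. Below, $c$ and $C$ denote positive constants independent of $n$.

*A single link is stable.* For any bounded measurable $\lambda(t)\ge0$, the system

$$\dot x_1=-x_2,\qquad \dot x_2=kx_1-[\gamma+\lambda(t)]x_2$$

is uniformly exponentially stable, with Lyapunov function $kx_1^2+x_2^2-2\eta x_1x_2$ for small $\eta>0$. Since $g(u)-g(\tilde u)=\lambda(t)(u-\tilde u)$ for such a $\lambda(t)$, variation of constants gives three facts.

1. If $\sup|w_{n-1}|$ is small, then $(\sigma_n,w_n)$ is bounded by $C$ times $w_{n-1}$, both in the supremum norm and in $L^2$.
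2. For fixed $n$, solutions of (4) depend continuously on the leader and on the initial data, uniformly in time.
3. For fixed $n$ and $\sup|w_0|\le h$, the solutions of (1) and (4) differ by $O(h^2)$, uniformly in time.

We measure disturbances with $w(0)=0$ by

$$\|w\|^2=\int_0^\infty(\dot w^2+\gamma^2w^2)\,dt\ \ge\ \gamma\sup w^2 .$$

For a linear model, non-amplification in this norm is exactly condition (2).

**Theorem 2.** *If $\min(\lambda_+,\lambda_-)>\lambda_c$, then all leader motions with sufficiently small $\|w_0\|$ satisfy*
$$\|w_0\|\ge\|w_1\|\ge\|w_2\|\ge\cdots$$
*in the nonlinear model (1). If $\min(\lambda_+,\lambda_-)<\lambda_c$, there are arbitrarily small leader motions with $\|w_1\|>\|w_0\|$, however large the other sensitivity is.*

*Proof.* Consider the first link, drop the index $1$, and let $\varepsilon$ bound all deviations. Let $W(\sigma)$ be the equilibrium speed deviation, so that $W'(0)=1/\theta_0$, and put $\zeta=W(\sigma)-w$. Then

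$$\begin{aligned}\dot w&=\gamma\zeta+g(u)+O(\varepsilon)(|\zeta|+|u|),\\ \dot\zeta&=-\gamma\zeta+u/\theta_0-g(u)+O(\varepsilon)(|\zeta|+|u|).\end{aligned}\tag{5}$$

The second equation gives $\int\zeta^2\le C\int u^2$. Since $w_0=w+u$,

$$\|w_0\|^2-\|w\|^2=\int\left(\dot u^2+\gamma^2u^2+2\dot u\dot w+2\gamma^2uw\right)dt .$$

The product $uW(\sigma)$ is a total derivative, so $\int uw=-\int u\zeta$.

For the other mixed term we use, as in Popov's method [16], the primitive $\Phi=\int_0^uf(s,v,u')\,du'$. It is $C^1$, it vanishes at $t=0$ and $t=\infty$, and $\dot\Phi=\dot w\dot u+\Phi_su+\Phi_v\dot w$. Therefore

$$\int\dot u\dot w=\int(-ku^2+\gamma u\dot w)+O(\varepsilon)\int(u^2+|u\dot w|).$$

Inserting (5) cancels the terms in $u\zeta$. With $\gamma^2-2k=-2\gamma\lambda_c$, we obtain

$$\|w_0\|^2-\|w\|^2=\int\left[\dot u^2+2\gamma(\lambda_+-\lambda_c)u_+^2+2\gamma(\lambda_--\lambda_c)u_-^2\right]dt+O(\varepsilon)\int u^2dt.\tag{6}$$

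If both sensitivities exceed $\lambda_c$, the right side is nonnegative for small $\varepsilon$. By fact 1, $\varepsilon\le C\|w_0\|$. The argument thus repeats for every link with the same smallness condition.

Now let $\lambda_+<\lambda_c$. Take a nonzero smooth $\phi\ge0$ supported in $[0,1]$, and prescribe

$$u(t)=h\left[\phi(t/L)-\eta\,\phi\big(\eta(t-L)/L\big)\right].$$

The gap opens, then closes much more slowly, and returns to $s_*$. Solve $\dot v=f(s,v,u)$ and choose the leader $w_0=w+u$. The right side of (6) equals

$$h^2L\left\{\frac{1+\eta^3}{L^2}\int\phi'^2+2\gamma\,[\lambda_+-\lambda_c+\eta(\lambda_--\lambda_c)]\int\phi^2+O(h)\right\}.$$

This is negative if we choose $\eta$ small, then $L$ large, and then $h$ small. If $\lambda_-<\lambda_c$, reverse the sign of $u$. ∎

For system (4), identity (6) has no error term, so the case of equality is stable there.

### C. Linear growth along the platoon

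Amplification by one link might still be undone further back, since the strong sensitivity damps whatever overshoot arises. We show that it is not undone. Define the small-amplitude gain

$$G_n=\lim_{h\to0}\frac1h\,\sup\Big\{\sup_t|w_n(t)|:\ \sup_t|w_0(t)|\le h\Big\}.$$

By fact 3, this is the gain of system (4).

**Theorem 3.** *If $\min(\lambda_+,\lambda_-)<\lambda_c<\max(\lambda_+,\lambda_-)$, then (4) has solitary waves of every amplitude, and $G_n\ge cn$ for all large $n$. If in addition $\theta_0\max(\lambda_+,\lambda_-)\ge1$, then also $G_n\le Cn$.*

*Proof.* Reversing all signs in (4) exchanges $\lambda_+$ and $\lambda_-$, so we may assume $\lambda_+<\lambda_c<\lambda_-$. Eliminating the speeds gives

$$\ddot\sigma_n+\gamma\dot\sigma_n+F_n=F_{n-1}.\tag{7}$$

Let $\theta=\theta_0+\delta$ with small $\delta>0$, and put $\xi=t-\theta n$. We seek solutions whose gaps open for $\xi<0$ and close for $\xi>0$. On these, $g(u_n)=\lambda(\xi)u_n$, where $\lambda(\xi)=\lambda_+$ for $\xi<0$ and $\lambda(\xi)=\lambda_-$ for $\xi>0$. With this prescribed coefficient, (7) is linear. We solve the linear equation first and verify the signs afterwards.

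*Step 1: characteristic roots.* The modes $r^ne^{\mu\xi}$ of the two regimes correspond to zeros of

$$\chi_\pm(\mu,r)=\mu^2+\gamma\mu+(k+\lambda_\pm\mu)(1-e^{\mu\theta}/r).$$

Direct integration shows that

$$\chi_\pm(\mu,1)=\mu^2[1-M_\pm(\mu)]-k\delta\mu,\qquad M_\pm(\mu)=\int_0^\theta[k(\theta-\eta)+\lambda_\pm]e^{\mu\eta}d\eta.\tag{8}$$

At $\delta=0$ we have $M_\pm(0)=1+\theta_0(\lambda_\pm-\lambda_c)$, so $M_+(0)<1<M_-(0)$. Fix $\beta>0$ with $M_+(\beta)<1$. Then $\chi_+$ has only the double zero $0$ in $\operatorname{Re}\mu\le\beta$. The function $\chi_-$ has a double zero at $0$ and a simple negative zero $-b$.

For small $\delta>0$, the double zeros split. By (8), $\chi_+$ has the zeros $0$ and $\mu_1>0$, and $\chi_-$ has the zeros $0$ and $-a<0$, where $\mu_1,a\to0$ as $\delta\to0$.

For $r$ near $1$, these simple zeros continue analytically. We call them $\nu(r),\mu_1(r)$ for $\chi_+$, and $\mu_0(r),-a(r),-b(r)$ for $\chi_-$, with $\nu(1)=\mu_0(1)=0$. By Rouché's theorem, $\chi_+$ has no other zeros in $\operatorname{Re}\mu\le\beta$.

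At $r=1$ we have $\partial_r\chi_\pm>0$ for $\mu\ge0$, while $\partial_\mu\chi_-(0)<0<\partial_\mu\chi_+(\mu_1)$. Hence

$$\mu_0'(1)>0,\qquad \mu_1'(1)<0.\tag{9}$$

*Step 2: profiles.* For a profile $X$ with $X'(0)=0$, put $F_X=kX+\lambda(\xi)X'$. Then $r^nX(\xi)$ solves the linear equation if

$$X''+\gamma X'+F_X(\xi)=r^{-1}F_X(\xi+\theta).\tag{10}$$

For $\mu=\mu_0(r)$ and $\mu=-a(r)$, the function

$$E_\mu(\xi)=e^{\mu\xi}+(\mu/b)e^{-b\xi}$$

solves (10) on $\xi\ge0$ and has $E_\mu'(0)=0$. Solving (10) backwards, on one interval of length $\theta$ after another, continues it to $\xi<0$.

For $\xi<-\theta$, (10) is a retarded equation with constant coefficients in the variable $-\xi$. A solution of such an equation is the sum of its characteristic modes on one side of a zero-free vertical line, plus a remainder bounded by the exponential belonging to that line [17]. Each continuation thus has the form

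$$Ae^{\nu\xi}+Be^{\mu_1\xi}+O(e^{\beta\xi})\qquad(\xi\to-\infty),$$

and the corresponding formula holds for its derivative. The coefficients are residues of the Laplace transform and are analytic in $r$. The remainder bound is uniform on a small complex disk around $r=1$.

At $r=1$, the continuation of $E_0$ is the constant $1$, for which $A=1$. Let $P$ be the continuation of $E_{-a}$ at $r=1$. Integrating (10) from $+\infty$ gives

$$P'+\gamma P=\int_\xi^{\xi+\theta}F_P .\tag{11}$$

Letting $\xi\to-\infty$ yields $\gamma A=k\theta A$, so $A=0$ for $P$. Consequently there is an analytic function $\kappa(r)$, with $\kappa(1)=0$, such that the continuation $Q_r$ of $E_{-a}+\kappa E_{\mu_0}$ has $A=0$. Note that $Q_1=P$.

*Step 3: $P$ is a solitary wave.* For $\xi>0$ we have $P>0$ and $P'=-a(e^{-a\xi}-e^{-b\xi})<0$. Equation (11) can be rewritten as

$$P'(\xi)=\int_0^\theta[k(\theta-\eta)+\lambda(\xi+\eta)]\,P'(\xi+\eta)\,d\eta+k\delta P(\xi).\tag{12}$$

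We claim that $P'<\mu_1P$ everywhere. Otherwise, let $\xi_0<0$ be the largest point of equality. Then $Pe^{-\mu_1\xi}$ decreases to the right of $\xi_0$, so $P(\xi_0)>0$ and

$$P'(\xi_0+\eta)<\mu_1P(\xi_0)e^{\mu_1\eta}\qquad(\eta>0).$$

Since also $\lambda(\xi)P'\le\lambda_+P'$, equations (12) and (8) give

$$P'(\xi_0)<[\mu_1M_+(\mu_1)+k\delta]\,P(\xi_0)=\mu_1P(\xi_0),$$

a contradiction. Hence $P(\xi)\ge P(0)e^{\mu_1\xi}$ for $\xi\le0$, and $B>0$ for $P$.

Next, differentiate (12). This gives a linear Volterra equation for $P''/a$ whose kernel and data depend continuously on $\delta$. As $\delta\to0$, the function $-P''/a$ converges locally uniformly to the solution of

$$\Psi(\xi)=\int_0^{\theta_0}[k(\theta_0-\eta)+\lambda(\xi+\eta)]\,\Psi(\xi+\eta)\,d\eta,\qquad \Psi=be^{-b\xi}\ \text{ for }\xi\ge0 .$$

The kernel is positive, so $\Psi>0$. We fix $\delta$ so small that $P''<0$ on $[-\theta,0]$. Then $P'>0$ on $[-\theta,0)$.

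Further to the left, (12) gives $P'(\xi)\ge k\delta P(\xi)>0$ as long as $P'\ge0$ on $(\xi,\xi+\theta]$. So $P'$ never reaches zero there. Thus $P'$ has the sign of $-\xi$, and every positive multiple of $P(t-\theta n)$ solves the nonlinear equation (7).

*Step 4: a growing solution.* Put $Z=\partial_rQ_r|_{r=1}$. Differentiating $r^nQ_r$ in $r$ shows that $nP+Z$ solves the linear equation. For a fixed real $r<1$ close to $1$, we take

$$\sigma_n(t)=nP(\xi)+Z(\xi)-r^nQ_r(\xi).\tag{13}$$

We show that $\dot\sigma_n$ has the sign of $-\xi$ for all $n\ge n_0$. Since $Z'(0)=Q_r'(0)=0$ and $P''(0)<0$, we have $|Z'|+|Q_r'|\le C|P'|$ on bounded intervals.

For $\xi\to-\infty$, Step 2 and Cauchy's estimate in $r$ give

$$Z'=\big[B\mu_1\,\mu_1'(1)\,\xi+O(1)\big]e^{\mu_1\xi}.$$

The leading term is positive by (9). Also $|Q_r'|\le CP'$ on $\xi<0$, because $\mu_1(r)>\mu_1(1)$. Therefore $\dot\sigma_n\ge(n-C)P'$ for all $\xi<0$.

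For $\xi>0$, the term $\kappa E_{\mu_0}$ contributes nothing to $Z'$, because $\kappa(1)=\mu_0(1)=0$. Hence

$$|Z'|\le C_1(1+\xi)|P'|,$$

with $C_1$ independent of $r$.

The last term of (13) serves to control the far tail. Since $\mu_0(r)<0$, we can integrate (10) over the real line and obtain $\int F_{Q_r}=0$. The mode $\kappa e^{\mu_0\xi}$ on $\xi>0$ contributes $\kappa(k+\lambda_-\mu_0)/|\mu_0|$ to this integral. As $r\to1$, the remaining part tends to $\int F_P$, which equals $(\gamma/\theta)\int P>0$ by (11). So $\kappa(r)<0$, and

$$-Q_r'\le-c\,e^{\mu_0(r)\xi}\qquad\text{for large }\xi .$$

In particular, $-Q_r'\le C|P'|$ on all of $\xi>0$. We fix $r$ so close to $1$ that

$$2C_1|\ln r|+|\mu_0(r)|<a(1).\tag{14}$$

There are now two cases.

- If $2C_1(1+\xi)\le n$, then $\dot\sigma_n\le(n/2-C)P'$, which is negative for large $n$.
- If $2C_1(1+\xi)>n$, then $\xi$ is large when $n$ is, and
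$$\dot\sigma_n\le C(1+\xi)e^{-a(1)\xi}-c\,r^{2C_1(1+\xi)}e^{\mu_0(r)\xi}.$$
This is negative by (14).

So (13) solves the nonlinear equation (7) for $n>n_0$.

*Step 5: the lower bound.* Define

$$w_n(t)=\int_{-\infty}^te^{-\gamma(t-t')}F_n(t')\,dt'.$$

By (7), the bounded function $w_{n-1}-w_n-\dot\sigma_n$ satisfies $\dot x=-\gamma x$, so it vanishes. We thus have a solution of (4) driven by the bounded leader $w_{n_0}$. Since $F_P>0$ for $\xi<0$,

$$w_n(\theta n)=n\int_{-\infty}^0e^{\gamma\xi}F_P\,d\xi+O(1)\ge cn-C .$$

Each vehicle tends to equilibrium as $t\to-\infty$. By fact 2, a platoon started in exact equilibrium at a sufficiently early time follows this solution as closely as we wish. This proves $G_n\ge cn$ for large $n$.

*Step 6: the upper bound.* Let $\lambda_-\theta_0\ge1$, $|w_0|\le1$ and $n\ge2$. Adding the equilibrium $(\sigma,w)=(\theta_0,1)$ to all states preserves (4), and afterwards $0\le w_0\le2$.

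Since $\lambda_+\theta_0<1$, we have $u-\theta_0g(u)\ge0$ for all $u$. As in Theorem 1, the inequalities $\sigma_j\ge\theta_0w_j\ge0$ are preserved. In particular, $-g(u_j)\le\lambda_-w_j$. Put

$$\rho=1-\frac1n,\qquad \alpha=\frac1{n(\gamma+\lambda_-)}\le\frac{\theta_0}2,\qquad D=\sum_{j=1}^n\rho^{j-1}(\sigma_j-\alpha w_j).$$

Summation by parts gives $\sum\rho^{j-1}u_j\le w_0-n^{-1}\sum\rho^{j-1}w_j$, and therefore $\dot D\le2-\alpha kD$. Since $D(0)\le n\theta_0$, it follows that $D\le2/(\alpha k)$ for all times. On the other hand, $D\ge\theta_0w_n/(2e)$. Hence

$$G_n\le4e\,(1+\lambda_-/\gamma)\,n .\qquad∎$$

The gain in the norm of Theorem 2 is unbounded as well. If the leader of Step 5 is switched on smoothly in the remote past and switched off after time $\theta n$, its norm is $O(\sqrt n)$, while $\|w_n\|\ge cn$.

### D. Finite amplitudes

The leader motion used above is special, and its amplitude is infinitesimal. The next result concerns the full nonlinear model and an ordinary maneuver. Let $L_j=\int_0^\infty|\dot s_j|\,dt$ be the total variation of gap $j$. If a gap adjusted monotonically to a speed increase $h$, it would have $L_j\approx\theta_0h$.

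**Theorem 4.** *Let $\lambda_+<\lambda_c$ and $\lambda_-\theta_0>1$. There are $\varepsilon,c>0$ with the following property. Suppose that $0\le w_0\le h\le\varepsilon$, and that $w_0=h$ for $t\ge t_0$. Then for every $n\ge n_0(t_0)$, either one of the first $n$ followers exceeds the speed $v_*+\varepsilon$, or*

$$\frac1n\sum_{j=1}^nL_j\ge c\,h\,n .$$

An arbitrarily small speed increase therefore causes a disturbance of fixed size within $O(1/h)$ vehicles.

*Proof.* Assume $w_j\le\varepsilon$ for $j\le n$. We first show by induction that $w_j\ge0$ and $\zeta_j\ge0$. By fact 1, all deviations of link $j$ are $O(\varepsilon)$.

- At $\zeta_j=0$, equation (5) gives $\dot\zeta_j\ge0$, because $u/\theta_0-g(u)\ge c|u|$.
- At $w_j=0$ we have $u_j\ge0$, so $\dot w_j\ge f(s_j,v_*,0)\ge0$.

Nagumo's theorem proves the claim. It follows that $0\le\sigma_j\le(\theta_0+C\varepsilon)(w_j+\zeta_j)$. From (5) we also get $\int\zeta_j\le CL_j$.

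Since $g(u)\le\lambda_+u$,

$$\dot w_j\le k\sigma_j-\gamma w_j+\lambda_+u_j+C\varepsilon(\sigma_j+w_j+w_{j-1}).$$

Take the Laplace transform at the real point $\beta$ of Step 1, and use $\beta\hat\sigma_j=\hat w_{j-1}-\hat w_j$. This gives

$$\hat w_j\le\left[\frac{k+\lambda_+\beta}{\beta^2+(\gamma+\lambda_+)\beta+k}+C\varepsilon\right]\hat w_{j-1}.$$

By (8) with $\delta=0$, the fraction is smaller than $e^{-\beta\theta_0}$. For small $\varepsilon$, there is thus a fixed $\theta_1>\theta_0$ with $\hat w_n\le(h/\beta)e^{-\beta\theta_1n}$.

Define $Y_j(t)=\int_0^t(t-t')w_j(t')\,dt'$. As $w_j\ge0$, this function is convex and satisfies $Y_j(t)\le e^{\beta t}\hat w_j/\beta$. In particular,

$$Y_n(\theta_1n)\le h/\beta^2 .$$

Let $\theta_2=(\theta_0+\theta_1)/2$. For small $\varepsilon$,

$$Y_{j-1}(t)=Y_j(t)+\int_0^t\sigma_j\le Y_j(t)+\theta_2\dot Y_j(t)+CL_j\le Y_j(t+\theta_2)+CL_j .$$

Iterating from $t=(\theta_1-\theta_2)n\ge t_0$ yields

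$$\frac h2\,[(\theta_1-\theta_2)n-t_0]^2\le Y_0(t)\le\frac h{\beta^2}+C\sum_{j=1}^nL_j ,$$

which proves the theorem. ∎

### E. The calibrated model and its repair

The published parameters satisfy $R'>R+Tv_d$ and

$$\tau'=0.77\ \text{s}<T+R/v_d\approx1.07\ \text{s}.$$

They also satisfy the conditions of Theorem 1(b) with $T_1=0.78$ s. Hence no gap ever falls below $1.38$ m, provided that initially $0\le v_n\le v_d$ and $s_n\ge1.38\ \text{m}+(0.78\ \text{s})\,v_n$. By part (a), in a platoon that starts in uniform flow, no vehicle ever becomes slower than the smaller of $v_*$ and the leader's lowest speed.

With $q=(v_d-v_*)/R$, the coefficients of the GFM are

$$k=\frac q\tau,\qquad \gamma=\frac{1+Tq}\tau,\qquad \lambda_+=0,\qquad \lambda_-=\Lambda(v_*),\qquad \theta_0=s_e'(v_*).$$

By Theorem 2, the GFM is string unstable if

$$2\tau q>(1+Tq)^2,$$

and string stable if the reverse strict inequality holds. The braking parameters $\tau'$ and $R'$ do not enter.

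For the published values, this means instability for $0<v_*<v_c\approx15.26$ m/s and stability for $v_c<v_*<v_d$. Since $\lambda_-\theta_0\ge1.38$, both bounds of Theorem 3 and Theorem 4 apply throughout the unstable range.

In this range $\lambda_->1.1\ \text{s}^{-1}$. By the inequality of arithmetic and geometric means,

$$\lambda_c\le\frac1T-\sqrt{\frac2{T\tau}}<0.31\ \text{s}^{-1}.$$

None of the three natural linear substitutes therefore gives the correct behavior:

| Treatment of the braking term | Result for $0<v_*<v_c$ |
|---|---|
| Two-sided, full strength | String stable |
| Two-sided, half strength | String stable |
| Omitted | $G_n$ grows exponentially |
| Exact | $cn\le G_n\le Cn$ |

Theorem 2 also shows what must be changed. For $v<v_d$, replace (3) by

$$\tilde f=f+\frac{u_+}{s_e'(v)}\,e^{-[s-s_e(v)]/R'} .\tag{15}$$

A response to opening gaps was introduced in [3], and the gain $1/s_e'$ is familiar from constant time headway control [9]. The law (15) has the same seven parameters, the same equilibria and the same response to closing gaps as the GFM.

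On the face $s=s_e(v)$, the new term merely cancels $u_+$ in the proof of Theorem 1(a), so that result remains valid. Under its conditions,

$$\lambda_-\ge\lambda_+=\frac1{\theta_0}=\lambda_c+\frac\gamma2 .$$

The repaired model is thus accident-free from $\Omega_0$ and, by Theorem 2, string stable at every equilibrium speed.

## IV. Summary and discussion

The one-sided braking force of the GFM prevents accidents for every forward motion of the leader and every platoon length. It does not shift the stability threshold at all. For the whole class of asymmetric laws considered here, the threshold is $\min(\lambda_+,\lambda_-)=\lambda_c$.

What the braking force changes is the nature of the instability. In the calibrated GFM, exponential growth is reduced to linear growth, and a platoon starting in uniform flow never undershoots the leader's speed range. Disturbances appear instead as excess speed and excess gap. The same conclusion matters for cruise controllers: a strong response to closing gaps cannot compensate for a weak response to opening gaps.

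The results have limits. They concern models without reaction delay or saturation of the braking force, so Theorem 1 does not bound the required deceleration by physical values. If neither sensitivity exceeds $\lambda_c$, we have shown amplification by one link but no growth law. The borderline $\min(\lambda_+,\lambda_-)=\lambda_c$ is settled only for system (4). Finally, the repaired law (15) has not been compared with trajectory data.
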